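# Critical strength of a magnetic obstacle for half-quantum vortex generation: bounds in terms of the sweeping distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically how weak a magnetic obstacle can be and still generate half-quantum vortices (HQVs) in a two-dimensional, two-component Bose-Einstein condensate. Simulations by Jung and Shin found a threshold strength and ascribed it to the finite sweeping distance. We prove two bounds within the full Gross–Pitaevskii dynamics. First, an obstacle of strength $V_0$ moving along any path of length $L$, at any speed, creates no resolved vortex unless $V_0\gtrsim 1/L$. The constant is explicit for a harmonic trap. Second, in a periodic box an arbitrarily weak obstacle generates HQVs of both spin species along a suitable path of length $O(V_0^{-2})$. The critical strength in the box, optimized over paths, therefore lies between $c/L$ and $C/\sqrt L$. With damping, a positive threshold persists for unlimited sweeping distance.

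## I. Introduction

The elementary vortex of a symmetric binary superfluid is the HQV, a phase singularity in one spin component. Kim *et al.* [1] stirred such a superfluid with a magnetic obstacle, which repels one component and attracts the other. A strong obstacle produced HQVs, whereas a weak one produced only spin waves. For a single-component condensate, Lim *et al.* [2] explained a similar inhibition by a phenomenological model of energy accumulation over a finite sweep. Jung and Shin [3] simulated the binary experiment and found a critical strength of $0.48$ spin energy units for a single stroke. They attributed it to the finite stroke and to reduced supersonic drag.

That explanation leaves open whether a threshold exists for every motion of given length, and whether it disappears as the length grows. Work on critical velocities [4,5] concerns uniform motion. Weak stirring of one-dimensional rings has been treated by following stationary branches adiabatically [6]. On the rigorous side, vortex reconnection can be realized by choosing the initial data [7]. Recently, Nersesyan [8] proved approximate controllability, including changes of winding number, for the scalar equation on a torus. That result builds on Ref. [9] and uses several control potentials of unrestricted amplitude. We know of no earlier proof that a single weak obstacle nucleates vortices within a quantified distance.

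In this paper, we answer both questions. An energy estimate bounds the critical strength from below. For the converse, we view the condensate from a fast-moving frame and use the obstacle to extract energy. We show that extraction can stop only when both components carry quantized circulation. The strategy is a form of Lyapunov control [10] and borrows the notion of a passive state from thermodynamics [11]. The main new step is the classification of passive states.

## II. Theoretical model

We write $\pm$ for spin $\uparrow,\downarrow$ and use the spin units $\xi_s,t_s,V_s$ of Ref. [3]. The Gross–Pitaevskii equations are

$$
i\partial_t\psi_\pm=\big[-\nabla^2+V_{\rm trap}+\gamma^2(n-1)\pm(m+V)\big]\psi_\pm .\tag{1}
$$

Here $\gamma\ge1$, $\rho_\pm=|\psi_\pm|^2$, $n=\rho_++\rho_-$ and $m=\rho_+-\rho_-$. The currents $\mathbf j_\pm={\rm Im}(\bar\psi_\pm\nabla\psi_\pm)$ obey $\partial_t\rho_\pm=-2\nabla\cdot\mathbf j_\pm$. The obstacle potential is

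$$
V=V_0G_{\mathbf X(t)},\qquad G_{\mathbf X}(\mathbf r)=G(\mathbf r-\mathbf X),\qquad G=e^{-2r^2/\sigma^2}.
$$

The path $\mathbf X(t)$ is continuous and piecewise $C^1$, with length $L=\int|\dot{\mathbf X}|dt$. Its speed is not restricted.

We consider two geometries. The *trap* is the plane with harmonic $V_{\rm trap}$. The *box* is a torus $\Omega$ with sides $\ell_x,\ell_y$, in which $V_{\rm trap}=0$, $G$ is periodized, and $\int\rho_\pm=|\Omega|/2$. The initial state is the ground state with the obstacle at rest, at fixed chemical potential in the trap and at fixed atom numbers in the box. It is smooth and positive.

Let $\psi_\pm=\eta/\sqrt2$ be the ground state without the obstacle. Then $0<\eta\le1$, and $\eta=1$ in the box. Writing $\psi_\pm=\eta\zeta_\pm/\sqrt2$ and using the equation for $\eta$, as in Ref. [12], the energy above this state is

$$
E=\frac12\int\Big[\eta^2\big(|\nabla\zeta_+|^2+|\nabla\zeta_-|^2\big)+\gamma^2(n-\eta^2)^2+m^2\Big].\tag{2}
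$$

This excludes the interaction with the obstacle.

An *HQV* is a nondegenerate zero of one component at which the other component does not vanish. For $0<b\le1$, a component has *$b$-resolved circulation* if its phase has nonzero winding along a closed curve on which $|\zeta_\pm|^2\ge b$. Such a curve either surrounds vortices or, in the box, carries the persistent current left by a phase slip. We define $V_{\rm cr}(L;b)$ as the infimum of the strengths for which some path of length at most $L$ produces $b$-resolved circulation.

In the box we use the Strichartz estimate of Burq, Gérard and Tzvetkov [13],

$$
\|e^{it\nabla^2}f\|_{L^3([0,1];L^\infty)}\le C\|f\|_{H^s},\qquad s>2/3 .
$$

Let $s=3/4$ or $1$, and let the potential be bounded in $C^2$. The Duhamel map is then a polynomial contraction on $C_tH^s\cap L^3_tL^\infty$ for short times. Together with the energy bound, this has the following standard consequences:

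- Solutions with $H^1$ data are global, and smooth data stay smooth.
- Solutions depend smoothly on the data in $H^s$ and on the amplitude of the potential. The bounds are uniform on bounded time intervals and bounded sets of $H^1$.
- The linearized propagator $S(t,t')$ is bounded and strongly continuous on $H^s$.

## III. Results and discussion

### A. Critical obstacle strength

**Theorem 1.** *In the trap, let $V_0<1$. Suppose that at some time there are $N_v$ simple closed curves with $b$-resolved circulation, whose interiors are disjoint and lie in the region $\eta^2\ge n_*$. Then*

$$
N_v\le\frac{V_0^2(L+L_0)^2}{4\,b\,n_*},\qquad L_0^2=\frac1{1-V_0^2}+\frac2\pi\int(1-\eta^2)^2G_{\mathbf X(0)}^2 .\tag{3}
$$

*In the box, $V_{\rm cr}(L;b)\ge c\sqrt b/(L+1)$, where $c>0$ depends only on $\ell_x,\ell_y,\sigma$.*

**Theorem 2.** *For every box, every $\sigma>0$ and every $\gamma\ge1$, there are $b_0,V_*,C>0$ with the following property. For each $0<V_0\le V_*$ there is a path of length $L$ and duration $T$, with $L+T\le C/V_0^2$, such that*

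*(a) both components have $b_0$-resolved circulation at time $T$;*

*(b) each component contains an HQV at some time in $(0,T]$.*

Hence, in the box, for $b\le b_0$ and large $L$,

$$
\frac{c\sqrt b}{L+1}\le V_{\rm cr}(L;b)\le\sqrt{\frac CL}.\tag{4}
$$

Theorem 1 holds for every frequency and hold time. The parameter $\gamma$ enters it only through $\eta$, in line with the finding of Ref. [3] that $\xi_s$ sets the scale of HQV generation.

For the stroke used there, $L=14.8$, and the Thomas–Fermi profile gives $L_0\approx1$ at small $V_0$. A resolved vortex pair then requires $V_0\gtrsim0.18\sqrt{bn_*}$. This is consistent with the simulated value $0.48$, although the simulations counted all phase singularities, resolved or not.

### B. Suppression of vortex generation

We first prove Theorem 1. Let $F$ be the expression (2) with $m$ replaced by $m+V$. It differs from the full energy $E+\int Vm$ by the constant $\frac12\int V^2$. Therefore

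$$
\dot F=\int(m+V)\,\partial_tV\le\sqrt{2F}\,\|\partial_tV\|_2 .
$$

In the plane, $\|\partial_{\mathbf e}G\|_2^2=\pi/2$ for every unit vector $\mathbf e$. Integration gives

$$
\sqrt{2F(t)}\le\sqrt{2F(0)}+\sqrt{\pi/2}\,V_0L .
$$

The initial state minimizes $F$. The trial state $\zeta_\pm=\sqrt{1\mp V}$ has $n=\eta^2$ and $m=-\eta^2V$, and it gives $2F(0)\le\frac\pi2V_0^2L_0^2$. Thus $F(t)\le\frac\pi4V_0^2(L+L_0)^2$.

Now let $\Gamma$ be one of the $N_v$ curves and let $\zeta$ be the corresponding component. For $|w|<\sqrt b$, the function $\zeta-w$ has nonzero winding along $\Gamma$, so $\zeta$ takes the value $w$ inside $\Gamma$. Since $|\nabla\zeta|^2$ is at least twice the absolute Jacobian, the area formula gives $\int|\nabla\zeta|^2\ge2\pi b$ over the interior. Hence $F\ge\pi bn_*N_v$, which proves Eq. (3).

In the box, the uniform trial state gives $F(0)\le\frac12\|V\|_2^2$, so $F(t)\le CV_0^2(L+1)^2$. The curve $\Gamma$ may now wrap around the torus. Suppose that $\int|\nabla\zeta|^2$ is below a small constant. The mean of $|\zeta|^2$ is one. By the Poincaré inequality and Fubini's theorem, there are then a horizontal and a vertical loop on which $|\zeta-\zeta_0|<1/4$, for a constant $\zeta_0$ with $|\zeta_0|\ge3/4$.

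For $|w|<\min(\sqrt b,1/2)$, the winding of $\zeta-w$ vanishes on these two loops but not on $\Gamma$. If $\zeta$ omitted the value $w$, winding would depend only on the homology class, which is a contradiction. The area formula applies again, and $b$-resolved circulation implies

$$
\int|\nabla\zeta|^2\ge c\,b .\tag{5}
$$

This completes the proof of Theorem 1. ∎

### C. Energy extraction in a moving frame

From now on we work in the box. Let $M$ be a large integer, to be fixed below, and set $\beta=k_0\ell_x=2\pi M+\pi/2$. We make the Galilean transformation

$$
\psi(\mathbf r,t)=e^{-i(k_0x+k_0^2t)}\,u(\mathbf r+2k_0t\,\mathbf e_x,t).
$$

The field $u$ solves Eq. (1) with the obstacle at $\mathbf Y(t)=\mathbf X(t)+2k_0t\,\mathbf e_x$. It is periodic in $y$ and satisfies

$$
u(x+\ell_x,y)=i\,u(x,y).\tag{6}
$$

This boundary condition does not depend on $M$. In this subsection and the next two, $E$, $\rho_\pm$ and $\mathbf j_\pm$ refer to $u$. Circulation always refers to the laboratory field, that is, to $e^{-ik_0x}u$.

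Replace $V$ by $\varepsilon W(\mathbf r,t)$, where $W$ is real, smooth in space, and piecewise continuous with compact support in $t\ge0$. Then

$$
\dot E=-\varepsilon B_{W(t)}(u),\qquad B_\varphi(u)=2\int\nabla\varphi\cdot(\mathbf j_+-\mathbf j_-).
$$

The quadratic form $B_\varphi$ is continuous on $H^{3/4}$. The total work is

$$
\Delta E=\varepsilon\,w_1(u,W)+\varepsilon^2w_2(u,W)+O(\varepsilon^3),\tag{7}
$$

with a remainder that is uniform in the sense of Sec. II. Let $u(t)$ be the unforced solution starting from $u$, and let $\Sigma={\rm diag}(1,-1)$. Duhamel's formula gives

$$
w_1=-\int B_{W(t)}(u(t))\,dt,\qquad w_2=\iint_{t'<t}K_{t,t'}[W(t),W(t')]\,dt'dt,
$$

$$
K_{t,t'}[\varphi,\varphi']=-DB_\varphi(u(t))\cdot S(t,t')\big(-i\Sigma\varphi'u(t')\big).
$$

Here $DB_\varphi$ is the derivative of $B_\varphi$. The kernel $K$ is continuous in $(t,t')$ and bounded on $C^2\times C^2$. It vanishes if either argument is constant in space, because a constant potential only rotates the phases. Both $w_1$ and $w_2$ are continuous in $u$ for the $H^{3/4}$ topology.

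We call an $H^1$ state $u$, with $\int\rho_\pm=|\Omega|/2$, *passive* if $w_1=0$ and $w_2\ge0$ for every $W$.

### D. Passive states

**Lemma 1.** *Along the unforced evolution of a passive state, $\rho_+$ and $\rho_-$ do not depend on time.*

*Proof.* The condition $w_1=0$ gives $\nabla\cdot(\mathbf j_+-\mathbf j_-)=0$, so $\partial_tm=0$.

To reach the total density, we apply two opposite kicks, a device used for phase control in Ref. [9]. Fix a smooth $\varphi$, put $I(t)=\int n|\nabla\varphi|^2$, and abbreviate $K_{t,t'}[\varphi,\varphi]$ to $K_{t,t'}$. A kick $u_\pm\to e^{\mp i\varepsilon\varphi}u_\pm$ changes $\mathbf j_+-\mathbf j_-$ by $-\varepsilon n\nabla\varphi$. Hence $K_{t,t}=2I(t)$.

The momentum balance for $H^1$ solutions reads

$$
\frac{d}{dt}B_\varphi=4\sum_\pm\pm\int\partial_a\partial_c\varphi\,{\rm Re}(\partial_a\bar u_\pm\partial_cu_\pm)+(\text{terms in }\rho_\pm\text{ only}),
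$$

with $a,c$ summed over $x,y$. The right side is a continuous polynomial on $H^1$. To first order, the kick changes it by

$$
-4\varepsilon\int\nabla|\nabla\varphi|^2\cdot(\mathbf j_++\mathbf j_-)=-2\varepsilon\dot I .
$$

Differentiating the time-integrated balance in $\varepsilon$, we obtain

$$
K_{t_1+\delta,t_1}=2I(t_1)+2\delta\dot I(t_1)+o(\delta).
$$

Let $W$ consist of two pulses with time integrals $\varphi$ and $-\varphi$, at times $t_1$ and $t_1+\delta$. As their duration tends to zero,

$$
w_2\to I(t_1)+I(t_1+\delta)-K_{t_1+\delta,t_1}=-\delta\dot I(t_1)+o(\delta).
$$

Passivity therefore implies $\langle\partial_tn,|\nabla\varphi|^2\rangle\le0$.

We add this inequality for $\varphi=f\cos(\mathbf p\cdot\mathbf r)/p$ and $\varphi=f\sin(\mathbf p\cdot\mathbf r)/p$, where $f$ is smooth and $\mathbf p$ is a reciprocal lattice vector. The two values of $|\nabla\varphi|^2$ sum to $f^2+|\nabla f|^2/p^2$. Letting $p\to\infty$ gives $\langle\partial_tn,f^2\rangle\le0$. Every positive smooth function is such a square, and $\langle\partial_tn,1\rangle=0$. Hence $\partial_tn=0$. ∎

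**Lemma 2.** *A passive state is a smooth stationary state:*

$$
(-\nabla^2+U_\pm)u_\pm=\lambda_\pm u_\pm,\qquad U_\pm=(\gamma^2+1)\rho_\pm+(\gamma^2-1)\rho_\mp-\gamma^2 .\tag{8}
$$

*Proof.* Let $z$ be either component, with density $\rho$ and current $\mathbf j$. By Lemma 1, its potential $U$ is static, and $U\in L^p$ for all finite $p$. Thus $z(t)=\sum_\lambda e^{-i\lambda t}z_\lambda$, where the $z_\lambda$ are $C^1$ eigenfunctions for distinct eigenvalues and $\sum\|z_\lambda\|_{H^1}^2<\infty$.

Averaging over time gives $\rho=R^2:=\sum|z_\lambda|^2$ almost everywhere. The set $O=\{R>0\}$ is open, and $R$ is locally bounded below on it. On almost every line parallel to an axis the series converges uniformly, so $R$ is continuous on that line.

Let $h\in H^1_{\rm loc}(O)$ be real and bounded, with $R\nabla h\in L^2$. Extend $hz$ by zero outside $O$. Since $|hz|\le CR$, the extension is absolutely continuous on almost every such line, and its gradient is in $L^2$. So $hz(t)\in H^1$, continuously in $t$. Testing the equation with this function gives

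$$
0=\frac{d}{dt}\int h\rho=2\int\mathbf j(t)\cdot\nabla h .\tag{9}
$$

On a small disc in $O$, the map $z(t)/R$ belongs to $H^1$ and has modulus one. Every such map on a disc is $e^{i\theta}$ with real $\theta\in H^1$, unique modulo $2\pi$ [14]. Here $\nabla\theta=\mathbf j/\rho$, and $\theta(t)$ can be chosen continuous in $t$.

The difference $\chi(t)=\theta(t)-\theta(0)$ does not depend on the initial choice of $\theta$. It is therefore single valued on all of $O$, and $\rho\nabla\chi=\mathbf j(t)-\mathbf j(0)$. We use $h=\arctan\chi(t)$ in Eq. (9) at the times $t$ and $0$ and subtract:

$$
\int_O\frac{\rho\,|\nabla\chi|^2}{1+\chi^2}=0 .
$$

On a connected component of $O$, then, $z(t)=e^{i\chi(t)}z(0)$ with $\chi$ constant in space. Each $z_\lambda$ is a multiple of $z(0)$ there, so only one of them is nonzero there. The others vanish on an open set. They vanish everywhere by unique continuation, which holds for potentials in every finite $L^p$ [15]. Elliptic regularity gives smoothness. ∎

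**Lemma 3.** *All passive states satisfy $\lambda_\pm\le\Lambda$, where $\Lambda$ depends only on $\ell_x,\ell_y,\gamma$.*

*Proof.* Suppose that $\lambda=\max\lambda_\pm\to\infty$ along a sequence of passive states. Since $\lambda_\pm\ge-\gamma^2$, we may assume that $\lambda_\pm/\lambda\to r_\pm^2$, with $r_\pm\in[0,1]$ and $\max r_\pm=1$.

We first show that $\|n\|_\infty=o(\lambda)$. The maximum principle gives $(\gamma^2+1)\rho_\pm\le\lambda+\gamma^2$. If $\|n\|_\infty/\lambda$ does not tend to zero, set $v=\lambda^{-1/2}u(\mathbf r_*+\mathbf r/\sqrt\lambda)$, where $\mathbf r_*$ maximizes $n$. A subsequence converges locally to a nonzero solution $v\in H^1(\mathbb R^2)\cap L^\infty$ of

$$
-\nabla^2v_\pm+\tilde U_\pm v_\pm=r_\pm^2v_\pm,\qquad \tilde U_\pm=(\gamma^2+1)|v_\pm|^2+(\gamma^2-1)|v_\mp|^2 .
$$

Put $P_2=\sum r_\pm^2\int|v_\pm|^2$ and $P_4=\sum\int\tilde U_\pm|v_\pm|^2>0$. Testing with $v$ gives $P_2=P_4+\int|\nabla v|^2$. The planar Pohozaev identity gives $P_2=P_4/2$. These are incompatible, so $\|n\|_\infty=o(\lambda)$.

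It follows that $\|(-\nabla^2-\lambda_\pm)u_\pm\|_2=o(\lambda)$. Along a subsequence, the momentum distributions in the variable $\mathbf p/\sqrt\lambda$ converge to measures $\mu_\pm$. These have equal mass and are carried by circles of radii $r_\pm$.

Now take

$$
W=\lambda\,{\rm Re}\big[a(\lambda t)e^{i\mathbf q\cdot\mathbf r}\big],
$$

where $a\in C_c^\infty(0,\infty)$ and the reciprocal lattice vectors satisfy $\mathbf q/\sqrt\lambda\to\mathbf k$. Integration by parts gives $w_2=\iint\partial_tW\,\delta m$, with $\delta m$ the linear response. This expression involves only $L^2$ pairings.

The interaction terms in the equation and in its linearization have norm $o(\lambda)$ on $L^2$, and they act for a time $O(1/\lambda)$. Thus $w_2/\lambda$ equals its free-particle value up to $o(1)$.

For free particles, the transition $\mathbf p\to\mathbf p\pm\mathbf q$ changes the energy by $q^2\pm2\mathbf p\cdot\mathbf q$. Averaging over $a$ and $ia$ removes the interference between the two transitions. Passivity then gives

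$$
\sum_\pm\int\big[g(2\mathbf p\cdot\mathbf k+k^2)-g(2\mathbf p\cdot\mathbf k-k^2)\big]d\mu_\pm(\mathbf p)\ge0,
$$

$$
g(\omega)=\omega\Big|\int a(t)e^{i\omega t}dt\Big|^2 .
$$

We average this over the direction of $\mathbf k$. On a circle of radius $r$, the variable $s=2\mathbf p\cdot\mathbf k$ then has the density $\nu_r(s)=\pi^{-1}(4r^2k^2-s^2)^{-1/2}$ on $|s|<2rk$. For $r=0$ it is a point mass at zero. Letting $g$ concentrate at a frequency $\omega>0$ away from the singular points, we find

$$
\sum_\pm\big[\nu_{r_\pm}(\omega-k^2)-\nu_{r_\pm}(\omega+k^2)\big]\ge0 .
$$

Choose $0<k<1$ with $1-k\ne r_\pm$, and let $\omega\uparrow2k-k^2$. The positive terms stay bounded, whereas $\nu_1(\omega+k^2)\to\infty$. This is a contradiction. ∎

The last step is analogous to Gardner's observation that a plasma can release energy unless its distribution decreases with energy [16].

**Lemma 4.** *If $M$ is large enough, each component of every passive state has nonzero laboratory winding along some closed curve that avoids its zeros.*

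*Proof.* Suppose that a component $z$ has no such curve. Then $z=Re^{i(\theta+k_0x)}$ on $O=\{z\neq0\}$, with $\theta$ single valued. Lift to the cylinder $\mathbb R\times(\mathbb R/\ell_y\mathbb Z)$. The phase $\Theta=\theta+k_0x$ increases by $\beta$ under $x\to x+\ell_x$. Consider the sets

$$
D_l=\{l\pi<\Theta<(l+1)\pi\},\qquad l=0,\dots,2M-1 .
$$

Each point of $O$ has only one lift with $0\le\Theta<\beta$. The total area of these sets is therefore at most $|\Omega|$, and one of them, $D$, has $|D|\le|\Omega|/2M$.

The function $\xi={\rm Im}\,z=R\sin\Theta$ solves the real linear equation (8). It vanishes on $\partial D$ and nowhere in $D$. By Lemma 3, $\int_D|\nabla\xi|^2\le(\Lambda+\gamma^2)\int_D\xi^2$. The Hölder and Sobolev inequalities on the cylinder give

$$
\int_D\xi^2\le C|D|^{1/2}(1+\Lambda+\gamma^2)\int_D\xi^2 .
$$

For large $M$, the set $D$ must be empty.

Thus $\Theta$ omits an interval modulo $\beta$. Cutting at that interval, we obtain a bounded, smooth, single-valued function $h$ on $O$ with $\nabla h=\nabla\Theta$. Equation (9) gives $\int\rho|\nabla\Theta|^2=0$.

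Hence ${\rm Im}(e^{-ic}z)=0$ on an open set for some real $c$, and everywhere by unique continuation. A nonzero function that is real up to a constant phase cannot satisfy Eq. (6). ∎

### E. Vortex generation by a weak obstacle

We now prove Theorem 2. Fix $M$ as in Lemma 4 and set $E_0=k_0^2|\Omega|+1$. Let $\mathcal X$ be the set of $H^1$ states satisfying Eq. (6), $\int\rho_\pm=|\Omega|/2$ and $E\le E_0$. It is compact in $H^{3/4}$, and it contains the initial state when $V_0$ is small.

Let $\mathcal X_b$ be the closure of the smooth states in $\mathcal X$ for which at least one component has no $b$-resolved circulation.

*Step 1: for some $b_0>0$, the set $\mathcal X_{b_0}$ contains no passive state.* Let $u\in\mathcal X$ be passive, and let $\Gamma$ be a curve given by Lemma 4 for one component. That component has modulus at least $2c>0$ on all translates $\Gamma+\mathbf a$ with $|\mathbf a|<\delta$. If smooth states $u_n\in\mathcal X$ converge to $u$, the one-dimensional Sobolev inequality gives

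$$
\int_{|\mathbf a|<\delta}\|u_n-u\|^2_{L^\infty(\Gamma+\mathbf a)}\,d\mathbf a\le C\|u_n-u\|_2\|u_n-u\|_{H^1}\to0 .
$$

For large $n$, the same component of $u_n$ thus has modulus at least $c$, and nonzero winding, on some translate. The argument applies to both components, so $u\notin\mathcal X_b$ for small $b$.

The passive states in $\mathcal X_b$ form nested compact sets whose intersection is empty. One of these sets is therefore empty.

*Step 2: one stirring cycle.* Let $u\in\mathcal X_{b_0}$. By Step 1, there is a $W$ on some interval $[0,\tau]$ with $w_1(u,W)<0$ or $w_2(u,W)<0$. By density, we may take $W$ to be a step function in time whose values are trigonometric polynomials of zero mean.

All Fourier coefficients of $G$ are positive. After scaling $W$ down, we can therefore write $W=G*\varpi$, where $\varpi$ has zero mean and $|\varpi|\le1/|\Omega|$.

We construct a random path. Choose a sign $\varsigma$, equal to $+1$ if $w_1<0$ and to $\pm1$ with equal probabilities otherwise. Divide the time steps of $W$ into cells of duration at most $\Delta t$. In each cell, hold $\mathbf Y$ at a point drawn independently from the density $1/|\Omega|+\varsigma\varpi$.

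Given $\varsigma$, the mean of $G_{\mathbf Y(t)}$ is $\varsigma W$ plus a constant. In the first case, $\langle w_1\rangle=w_1(u,W)<0$. In the second case, $\langle w_1\rangle=0$ for every initial state, and

$$
\langle w_2\rangle=w_2(u,W)+O(\Delta t),
$$

because only pairs of times in the same cell are correlated. We fix $\Delta t$ so that $\langle w_2\rangle<0$. This choice does not involve $V_0$.

The averages are continuous in $u$. By Eq. (7), $\langle\Delta E\rangle\le-2cV_0^2$ throughout a neighborhood of $u$, for some $c>0$ and all small $V_0$. For each state in that neighborhood, some realization does at least as well as the mean.

Replacing the jumps by sufficiently fast straight moves gives a continuous path with $\Delta E\le-cV_0^2$. Its length in the laboratory is bounded independently of $V_0$, since it has a fixed duration and a fixed number of jumps.

*Step 3: iteration.* Finitely many of these neighborhoods cover $\mathcal X_{b_0}$. The constant $c$, the admissible range of $V_0$, and the length and duration of a cycle are therefore uniform. We repeat cycles for as long as the state lies in $\mathcal X_{b_0}$.

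The state stays smooth and returns to $\mathcal X$ at the end of each cycle. Since $E\ge0$, it leaves $\mathcal X_{b_0}$ after at most $E_0/(cV_0^2)$ cycles. This proves part (a).

### F. Vortex cores

For part (b) we return to the laboratory frame. After halving $b_0$, part (a) is stable under small changes of the solution. Initially $\psi_+$ is positive, and at time $T$ it has nonzero winding. It must therefore vanish somewhere, and this remains true after any sufficiently small modification. Let $Z\subset\Omega\times(0,T]$ be its compact zero set. We show that a modification of bounded length turns a zero into an HQV.

*Response to a kick.* Fix $(\mathbf r_0,t_0)$ with $t_0>0$. Choose $\mathbf r_1$ such that $\mathbf d=\mathbf r_0-\mathbf r_1$ is parallel to a reciprocal lattice vector and $2\mathbf d$ is not a period. Such points are dense.

Take a large reciprocal vector $\mathbf p$ along $\mathbf d$. At time $t_0-d/2p$, apply the infinitesimal kick $-i\Sigma\varphi\psi$ with

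$$
\varphi=f(\mathbf r)\cos(\mathbf p\cdot\mathbf r+\phi),\qquad f(\mathbf r_1)=1,\quad f(\mathbf r_0+\mathbf d)=0 .
$$

In the norm $\sum_{\mathbf k}(1+k/p)|\widehat{\delta\psi}(\mathbf k)|$, the potential terms of the linearized equation are bounded uniformly in $p$. They contribute $O(1/p)$ over this short time. Free propagation shifts the two wave packets by $\pm\mathbf d$. Hence, as $p\to\infty$,

$$
\big(\delta\psi_\pm,\nabla\delta\psi_\pm/p\big)(\mathbf r_0,t_0)=\mp c\,\psi_\pm(\mathbf r_1,t_0)\,\big(1,\,i\mathbf d/d\big)+o(1).\tag{10}
$$

Here $|c|=1/2$, and the phase of $c$ is set freely by $\phi$. The mean of $\varphi$ is negligible and can be removed.

Three distinct unit vectors are never collinear as points of the plane. Using three directions with $\psi_+(\mathbf r_1,t_0)\ne0$, we conclude that the responses $(\delta\psi_+,\nabla\delta\psi_+)(\mathbf r_0,t_0)$ span $\mathbb C^3$ over the reals.

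*Producing the kicks.* Let the obstacle visit a point $\mathbf X_l$ for a short time $s_l\ge0$ starting at $t_l$. To first order, this is a kick with $\varphi=s_lV_0(G_{\mathbf X_l}-G_{\mathbf X(t_l)})$.

The derivatives of positive order of $G$, centered at any fixed point, span a dense subspace of the smooth functions of zero mean. Indeed, if a distribution annihilates them all, its convolution with $G$ is analytic and has no nonconstant Taylor coefficient at that point. The convolution is then constant, and so is the distribution.

By compactness, finitely many times and derivatives suffice to span $\mathbb C^3$ at every point of $Z$, using at each point only earlier times. We approximate the derivatives by finite differences. This requires a fixed number of visits, at slightly different times, to points arbitrarily close to the original path. Their total added length can be made less than one.

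Take all $s_l$ small and positive. The modified $\psi_+$ has a zero $(\mathbf r_0,t_0)$ near $Z$, where the spanning property still holds. The $s_l$ can now be varied in both directions, so the map $(s_l)\mapsto(\psi_+,\nabla\psi_+)(\mathbf r_0,t_0)$ is open. We can thus keep $\psi_+(\mathbf r_0,t_0)=0$ while making the real $2\times2$ matrix $\nabla\psi_+$ invertible.

*Filling the core.* Suppose that $\psi_-$ also vanishes at this point. Let $\Phi=\nabla\psi_-(\nabla\psi_+)^{-1}$, a real-linear map of $\mathbb C$. After a kick, the value of $\psi_-$ at the displaced zero of $\psi_+$ is $\delta\psi_--\Phi\,\delta\psi_+$ to first order.

If this vanished for every kick, Eq. (10) would give $c\psi_-+\Phi(c\psi_+)=0$ everywhere at time $t_0$, for all $c\in\mathbb C$. Then $\Phi$ would be multiplication by a complex number, with $\psi_-=-\Phi\psi_+$. Differentiating gives $\Phi=-\Phi$, so $\psi_-\equiv0$, which is impossible.

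Some kick therefore makes $\psi_-$ nonzero at the core. By the density statement above, a single additional short visit does so too, at bounded cost in length. The result is a spin-$\uparrow$ HQV.

An HQV persists under $C^1$-small perturbations. We may therefore repeat the construction for $\psi_-$ and then replace all jumps by fast moves. This completes the proof of Theorem 2. ∎

### G. Damping effect

Following Ref. [3], we model damping by multiplying the right side of Eq. (1) by $1-i\alpha$. This adds a nonpositive term to $\dot F$, so Eq. (3) still holds. Theorem 2, however, fails.

**Theorem 3.** *In the box there is $c>0$ such that, for $0<\alpha\le1$ and $V_0\le c\,\alpha\sqrt b$, no path of any length produces $b$-resolved circulation.*

*Proof.* Let $H_0\psi$ be the right side of Eq. (1) without the obstacle. If $E$ is below a small constant $E_*$, then $\psi$ is $H^1$-close to a uniform ground state. Let $\delta\psi$ be its difference from the one nearest in $L^2$.

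The Hessian of $E$ is coercive in the directions transverse to the two constant phase rotations. Hence ${\rm Re}\langle H_0\psi,\delta\psi\rangle\ge c\|\delta\psi\|_{H^1}^2$, and $\|H_0\psi\|_2\ge c\sqrt E$. The damped equation gives

$$
\dot E\le-2\|H_0\psi\|_2\Big(\alpha\|H_0\psi\|_2-\sqrt{1+\alpha^2}\,\|V\psi\|_2\Big).
$$

Thus $E$ decreases whenever $CV_0^2/\alpha^2\le E\le E_*$. Since $E(0)=O(V_0^2)$, we have $E\le CV_0^2/\alpha^2$ for all time, provided $V_0/\alpha$ is small. The mean of $|\zeta_\pm|^2$ then stays close to one, so Eq. (5) applies and excludes resolved circulation. ∎

## IV. Conclusion

We have shown that the critical strength for resolved vortex generation by a magnetic obstacle is positive for every finite sweeping distance, whatever the speed of the obstacle. In an undamped periodic condensate, it decreases to zero at least as fast as $L^{-1/2}$ and no faster than $L^{-1}$. Arbitrarily weak obstacles can create both kinds of HQV. This gives a quantitative, rigorous form to the finite-sweep explanation proposed in Ref. [3]. Damping restores a threshold that no amount of sweeping removes.

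The results have definite limits. The lower bounds do not exclude zeros whose circulation is unresolved. Theorem 2 uses a periodic box and a designed path with fast moves, and its constants come from compactness. It does not show that a sinusoidal stroke in a harmonic trap achieves the same rate. The true exponent in Eq. (4) also remains open. Reaching $L^{-1}$ by this method would require extracting work at first order in $V_0$ near states with static magnetization, where our argument gains only $V_0^2$ per cycle.

## References

[1] J. H. Kim, D. Hong, K. Lee, and Y. Shin, Phys. Rev. Lett. **127**, 095302 (2021).

[2] Y. Lim, Y. Lee, J. Goo, D. Bae, and Y. Shin, *Vortex shedding frequency of a moving obstacle in a Bose-Einstein condensate*, arXiv:2202.13346.

[3] J. H. Jung and Y. Shin, *Half-quantum vortex generation in a two-component Bose-Einstein condensate by an oscillatory magnetic obstacle*, arXiv:2304.11786.

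[4] T. Frisch, Y. Pomeau, and S. Rica, Phys. Rev. Lett. **69**, 1644 (1992).

[5] H. Kwak, J. H. Jung, and Y. Shin, *Minimum critical velocity of a Gaussian obstacle in a Bose-Einstein condensate*, arXiv:2210.04403.

[6] O. Fialko, M.-C. Delattre, J. Brand, and A. R. Kolovsky, arXiv:1202.5083; A. Pérez-Obiol and T. Cheon, arXiv:1907.04574.

[7] A. Enciso and D. Peralta-Salas, *Approximation theorems for the Schrödinger equation and quantum vortex reconnection*, arXiv:1905.02467.

[8] V. Nersesyan, *Approximate controllability in Sobolev spaces of periodic nonlinear Schrödinger equations with bilinear controls*, arXiv:2611.29569.

[9] A. Duca and V. Nersesyan, *Bilinear control and growth of Sobolev norms for the nonlinear Schrödinger equation*, arXiv:2101.12103.

[10] V. Jurdjevic and J. P. Quinn, J. Differential Equations **28**, 381 (1978); K. Beauchard and V. Nersesyan, *Semi-global weak stabilization of bilinear Schrödinger equations*, arXiv:1005.4558.

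[11] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978).

[12] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[13] N. Burq, P. Gérard, and N. Tzvetkov, Amer. J. Math. **126**, 569 (2004).

[14] F. Bethuel and X. Zheng, J. Funct. Anal. **80**, 60 (1988).

[15] D. Jerison and C. E. Kenig, Ann. of Math. **121**, 463 (1985).

[16] C. S. Gardner, Phys. Fluids **6**, 839 (1963).
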